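# Mixing and Segregation of Vortex Lines with Unequal Circulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two species of vortex lines in a rotating superfluid can segregate in equilibrium. Let $Z$ be the ratio of their circulations. For singly and doubly quantized lines, $Z=2$, we prove that every periodic distribution of the two species on a triangular or square lattice has a positive energy of mixing. No other integer ratio leads to segregation. For every real $Z\ge3$, and already for $2.11\le Z\le2.6$, we exhibit a mixed crystal with lower energy than two separate triangular lattices. We then prove that at these ratios the ground state of a large cluster is mixed on the intervortex scale. It lies below every segregated state, coaxial or not, by an amount proportional to the number of lines.

## I. Introduction

Vortex lines with one and two circulation quanta can be present together in rotating superfluid $^3$He-A. Parts *et al.* [1] concluded that in equilibrium they occupy separate coaxial domains, with the single-quantum vortex (SQV) lines outside the double-quantum vortex (DQV) lines. Their evidence for segregation in the bulk was numerical. They found a positive energy of mixing for a list of square and hexagonal cells with at most nine lines.

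Does the sign survive in larger cells, and is segregation a general property of lines with unequal circulation? Related questions have been studied for planar charges with Yukawa [2] and $1/r$ [3,4] repulsion. There, numerical comparison of candidate structures gives mixed crystals when the charges differ enough. Those calculations do not cover the logarithmic interaction, and they give no lower bound on the energy of a general segregated state. For one species such a bound has recently become available, through a proof that the triangular lattice is optimal among all configurations [5].

We treat an arbitrary ratio $Z$ analytically and obtain three results.

(1) For $Z=2$ the energy of mixing is positive for all periodic distributions on a triangular or square lattice, whatever their period and composition.

(2) For
$$
2.11\le Z\le 2.6\qquad\text{or}\qquad Z\ge 3 \tag{1}
$$
an explicit crystal has a negative energy of mixing.

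(3) In the range (1), the ground state of a large cluster with finite fractions of both species is not segregated. A finite fraction of its lines have a line of the other species within a fixed distance.

Thus 2 is the only integer ratio above 1 at which the two-domain picture of Ref. [1] can hold, and an increase of less than 6% in this ratio destroys it.

## II. Rotating superfluid with two vortex species

We use the model of rectilinear lines of Ref. [1], with the container wall remote and the cores negligibly small. There are $N_1$ light lines with circulation $\kappa$ and $N_2$ heavy lines with circulation $Z\kappa$, and $N=N_1+N_2$. We measure circulation in units of $Z\kappa$, area in units of $Z\kappa/2\Omega$, and energy per unit length in units of $\rho_s(Z\kappa)^2/2\pi$. A line then has charge $q=1$ or $q=\lambda\equiv1/Z$, and it occupies the area $q$ in solid-body rotation. Up to a constant, the free energy in the rotating frame is
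$$
H=-\sum_{i<j}q_iq_j\ln r_{ij}+\frac\pi2\sum_iq_ir_i^2 . \tag{2}
$$

Let $D$ be the centered disk with area $Q=\sum q_i$ and radius $R_v$. Define
$$
U({\bf r})=-\int_D\ln|{\bf r}-{\bf r}'|\,d^2r',\qquad \zeta=U-U(0)+\frac{\pi r^2}2 .
$$
The function $\zeta$ vanishes in $D$, and $\zeta\ge\pi(r-R_v)^2/2$ outside. Apart from a constant that depends on $Q$, Eq. (2) equals the Madelung energy
$$
E=J+\sum_iq_i\zeta({\bf r}_i),\qquad
J=-\sum_{i<j}q_iq_j\ln r_{ij}-\sum_iq_iU({\bf r}_i)+\frac12\int_DU . \tag{3}
$$
Here $J$ is the Coulomb energy of the lines in a neutralizing background on $D$.

For an array with period lattice $\Lambda$ and cell area $A$, the corresponding energy per cell is [6]
$$
E_{\rm cell}=\sum_{i<j}q_iq_jG({\bf r}_i-{\bf r}_j)+e_\Lambda\sum_iq_i^2,\qquad
e_\Lambda=\tfrac12\lim_{r\to0}\,[G({\bf r})+\ln r]. \tag{4}
$$
The Green function $G$ is periodic, has zero mean, and obeys $-\nabla^2G=2\pi(\delta-1/A)$ in the cell. For the triangular lattice $e_\Lambda$ equals
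$$
e(A)=\tfrac14\ln A-\tfrac12C,\qquad C=1.32111743 .
$$
The excess $K=e_\Lambda-e(A)$ depends only on the shape of $\Lambda$. For the square lattice $K=0.0052923$. Both numbers follow from Eq. (14) below.

Two separate triangular crystals have the energy
$$
E_{\rm seg}=\sum_iq_i^2\,e(q_i). \tag{5}
$$
The energy of mixing of a periodic array is $\delta E=E_{\rm cell}-E_{\rm seg}$, with $A=\sum q_i$. It is independent of the unit of length, provided that each line is assigned its share $qA/\sum q_i$ of the cell area in Eq. (5).

We shall also use the Ewald decomposition $-\ln r=v+w$, where
$$
v(r)=\int_0^Te^{-r^2/\tau}\frac{d\tau}{2\tau},\qquad V\equiv\int v\,d^2r=\frac{\pi T}2,\qquad \hat w(k)=\frac{2\pi}{k^2}e^{-Tk^2/4}.
$$
For any $T>0$ it gives
$$
E_{\rm cell}=\frac12{\sum_{i,j,{\bf R}}}'q_iq_j\,v(|{\bf r}_i-{\bf r}_j+{\bf R}|)-\frac{V}{2A}\Big(\sum q_i\Big)^2-\frac{w(0)}2\sum q_i^2+\frac1{2A}\sum_{{\bf g}\ne0}\hat w(g)\Big|\sum_iq_ie^{i{\bf g}\cdot{\bf r}_i}\Big|^2 . \tag{6}
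$$
Here ${\bf R}$ runs over $\Lambda$, ${\bf g}$ runs over its reciprocal lattice, and the prime omits self-interactions.

## III. Energy minimization

### A. Continuum approximation

The Wigner–Seitz cylinder approximation used in Ref. [1] is in fact a lower bound, by the argument of Refs. [7,8]. Spread each line uniformly over a disk of radius $a_i=\sqrt{q_i/\pi}$. This does not raise any pair energy, because $-\ln r$ is superharmonic. It weakens the attraction to the background by at most $q_i^2/4$, and it adds the self-energy $\frac12q_i^2(\frac14-\ln a_i)$.

The resulting neutral distribution has nonnegative energy. Hence $J\ge\sum q_i^2(\frac12\ln a_i-\frac38)$, and
$$
E\ge E_{\rm seg}-\epsilon_0\sum_iq_i^2,\qquad \epsilon_0=\tfrac14\ln\pi+\tfrac38-\tfrac12C=0.000624 . \tag{7}
$$
The same steps apply to a periodic cell. Any gain from mixing is therefore small, and its sign must be found from the discrete array.

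### B. Periodic arrays

#### 1. Single and double-quantum lines

In this subsection $Z=2$, and we rescale the charges to 1 and 2. Place the lines on a triangular or square lattice with area $a$ per site. Write $q_{\bf R}=1+f_{\bf R}$, where $f_{\bf R}=0$ or $1$ is any periodic pattern with mean $p$, $0<p<1$. Its Fourier amplitudes satisfy $\sum_{{\bf k}\ne0}|\hat f_{\bf k}|^2=p(1-p)$.

Equation (6) is diagonal in these amplitudes. The energy per site is
$$
(1+3p)e_\Lambda+X,\qquad X=\sum_{{\bf k}\ne0}|\hat f_{\bf k}|^2\chi({\bf k}),
$$
where $\Lambda$ now denotes the lattice of sites, and
$$
2[e_\Lambda+\chi({\bf k})]=\sum_{{\bf R}\neq0}v(R)e^{i{\bf k}\cdot{\bf R}}-w(0)+\frac1a\sum_{\bf g}\hat w(|{\bf k}+{\bf g}|). \tag{8}
$$
After segregation the areas per line are $a/(1+p)$ and $2a/(1+p)$. The energy of mixing per site is therefore
$$
\delta E=(1+3p)K+X-\tfrac14\Gamma(p),\qquad \Gamma(p)=4p\ln2-(1+3p)\ln(1+p). \tag{9}
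$$
We bound $X$ separately in two ranges of $p$.

*The range $p\le1/3$.* Unit charges placed only on the DQV sites have the energy $pe_\Lambda+X$ per site. By Eq. (7) this is at least $p[e(a/p)-\epsilon_0]$. Using $K\ge0$ and $\ln(1+p)\ge2p/(2+p)$, we find
$$
\delta E\ge\frac p4\Big[-\ln p+\frac{5p}{2+p}+1-4\ln2-4\epsilon_0\Big]. \tag{10}
$$
The derivative of the bracket is $-1/p+10/(2+p)^2<0$, and its value at $p=1/3$ is $0.0378$. Thus $\delta E>0$.

*The range $p\ge1/3$.* Poisson summation in Eq. (8) gives
$$
\chi({\bf k})-\chi({\bf k}')=\int_0^\infty[\Theta_\tau({\bf k})-\Theta_\tau({\bf k}')]\frac{d\tau}{4\tau},\qquad
\Theta_\tau({\bf k})=\sum_{\bf R}e^{-R^2/\tau+i{\bf k}\cdot{\bf R}} .
$$
For every $\tau$, the function $\Theta_\tau$ is smallest at the corners of the Brillouin zone. For the square lattice this follows by factorization into one-dimensional theta functions. For the triangular lattice it is Baernstein's theorem [9], which was applied to lattice charge distributions in Ref. [10].

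The pattern with only these corner wave vectors is a sublattice of index $j$, similar in shape to the host. Here $j=3$ for the triangular lattice and $j=2$ for the square lattice. Unit charges on this sublattice have the energy $(e_\Lambda+\frac14\ln j)/j$ per site, and $p(1-p)=(j-1)/j^2$. It follows that
$$
\chi_{\min}=\frac{j\ln j}{4(j-1)} .
$$
For an arbitrary pattern we then have
$$
4\,\delta E\ge h(p)\equiv4(1+3p)K+4\chi_{\min}\,p(1-p)-\Gamma(p). \tag{11}
$$
The values needed are:

| Host | $h(1/3)$ | $h'(1/3)$ | $h(1)$ |
|---|---|---|---|
| triangular | 0.0174 | 0.140 | 0 |
| square | 0.0016 | 0.116 | 0.085 |

The second derivative $h''=(5+3p)/(1+p)^2-8\chi_{\min}$ is decreasing. On $[1/3,1]$, therefore, $h$ is first convex and then concave. It increases from a positive value on the convex part, and the concave part ends at $h(1)\ge0$. Hence $h>0$ for $1/3\le p<1$.

Together with Eq. (10), this proves result (1).

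#### 2. Larger circulation ratios

We return to the charges $1$ and $\lambda$, and no longer require the lines to lie on a common lattice. Take the period vectors $(1,0)$ and $(\frac12,b)$. At the point $(x,bt)$ with $0\le t<1$, the Jacobi product for the Green function reads
$$
G(x,t)=\pi b\big(t^2-t+\tfrac16\big)-\sum_{l=-\infty}^{\infty}\ln\big|1-(-1)^le^{-2\pi b|l+t|+2\pi ix}\big| . \tag{12}
$$
Its limit at the origin gives
$$
e_\Lambda=\frac{\pi b}{12}-\frac12\ln2\pi-\sum_{l\ge1}\ln\big[1-(-1)^le^{-2\pi bl}\big], \tag{13}
$$
$$
K(b)=e_\Lambda-\tfrac14\ln b+\tfrac12C . \tag{14}
$$
The condition $K(\sqrt3/2)=0$ fixes $C$, and $b=1/2$ is the square lattice.

Let the cell contain $m$ heavy and $nm$ light lines. By Eqs. (4) and (5), the energy of mixing per heavy line is
$$
F(\lambda)=\frac1m\sum_{i<j}q_iq_jG_{ij}+(1+n\lambda^2)\big[K+\tfrac14\ln m\big]+\psi_n(\lambda)
\equiv\alpha_0+\alpha_1\lambda+\alpha_2\lambda^2+\psi_n(\lambda), \tag{15}
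$$
where
$$
\psi_n(\lambda)=\tfrac14\big[(1+n\lambda^2)\ln(1+n\lambda)-n\lambda^2\ln\lambda\big].
$$

We use three families of trial crystals. Their geometries are borrowed from the compact packings of two sizes of disks [11]. The first also occurs for $1/r$ interactions, as structure VI of Refs. [3,4].

(a) Two heavy lines are at $(0,\pm0.6b)$ and two light lines at $(\pm s,0)$. Each light line has five neighbors and each heavy line has seven. Here $m=2$, $n=1$, and with $K'=K+\frac14\ln2$,
$$
\alpha_0=\tfrac12G(\tfrac12,0.2)+K',\qquad\alpha_1=2G(s,0.6),\qquad\alpha_2=\tfrac12G(2s,0)+K' .
$$

(b) One heavy line is at the origin and two light lines are at $(0,\pm bt)$, with $\frac12<t<1$. Depending on $b$ and $t$, the light lines form zigzag chains, pairs, or a honeycomb. Here $m=1$, $n=2$, and
$$
\alpha_0=K,\qquad\alpha_1=2G(0,t),\qquad\alpha_2=G(\tfrac12,2t-1)+2K .
$$

(c) The checkerboard has $b=\frac12$, a heavy line at the origin and a light line at $(\frac12,0)$. Here $m=n=1$, $\alpha_0=\alpha_2=K(\frac12)$, and $\alpha_1=-\frac12\ln2$.

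Table I lists seven members of these families. The series converge geometrically, and keeping $|l|\le5$ leaves remainders below $10^{-7}$. The rounding of the coefficients changes $F$ by less than $10^{-6}$.

**Table I.** Trial crystals. The last column gives $10^5F$ at the two ends of the interval of $Z$. In the last row, $\alpha_1=-\frac12\ln3$ and $\alpha_2=-\frac14\ln3$ exactly.

| Family | $b$ | $s$ or $t$ | $\alpha_0$ | $\alpha_1$ | $\alpha_2$ | $Z$ | $10^5F$ |
|---|---|---|---|---|---|---|---|
| (a) | 0.65 | 0.172 | 0.0229853 | −0.4215843 | 0.0717316 | 2.11 to 2.4 | −0.9, −3.0 |
| (a) | 0.65 | 0.164 | 0.0229853 | −0.4271247 | 0.0845144 | 2.4 to 2.6 | −11.9, −6.4 |
| (b) | 1.35 | 0.58 | 0.0198162 | −0.6938494 | −0.0516989 | 3 to 3.5 | −9.2, −6.9 |
| (b) | 1.3 | 0.57 | 0.0160849 | −0.6803242 | −0.0545317 | 3.5 to 4 | −16.7, −4.6 |
| (c) | 1/2 | | 0.0052923 | −0.3465736 | 0.0052923 | 4 to 7.5 | −8.7, −2.1 |
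| (b) | 0.625 | 0.79 | 0.0036152 | −0.6167730 | −0.0297405 | 7.5 to 13 | −4.1, −21.8 |
| (b) | $\sqrt3/2$ | 2/3 | 0 | −0.5493061 | −0.2746531 | 13 to $\infty$ | −9.2, 0 |

The tightest case is the first entry. It is built from
$$
K(0.65)=0.0030658,\qquad G(\tfrac12,0.2)=-0.3067347,
$$
$$
G(0.172,0.6)=-0.2107922,\qquad G(0.344,0)=-0.2092421 .
$$
At $Z=2.11$ the four terms in Eq. (15) are
$$
0.0229853-0.1998030+0.0161118+0.1606965=-9.4\times10^{-6}.
$$

To pass from the end points to the whole intervals, we show that $F''=2\alpha_2+\psi_n''$ is positive. With $z=1/(1+n\lambda)$,
$$
\psi_n''=\frac n4\Big[2\ln\frac n{1-z}-2z-(n+1)z^2\Big]. \tag{16}
$$
The $z$ derivative of the bracket is $2z[(1-z)^{-1}-(n+1)]$. So $\psi_n''$ decreases with $\lambda$ up to $\lambda=1/n^2$ and increases beyond it. This gives the following bounds:

- $\psi_1''>-0.03$ for all $\lambda$, which covers the two rows of family (a).
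- $\psi_1''>0.08$ for $\lambda\le1/4$, which covers the checkerboard.
- $\psi_2''>0.45$ for all $\lambda$, which covers the first three rows of family (b).
- $\psi_2''>0.71$ for $\lambda\le1/13$, which covers the last row.

In every row $F$ is thus convex in $\lambda$, and it lies below its chord. In the last row the chord gives $F(\lambda)\le13\lambda F(1/13)<0$. This proves result (2).

The first crystal in Table I also shows how narrow the margin is at $Z=2$. There $F=+1.56\times10^{-4}$. In the units of Sec. III B 1 this is $3.1\times10^{-4}$ per line. That is fourteen times less than the value $\frac1{12}\ln\frac{256}{243}$ for the honeycomb pattern with $p=1/3$ on the triangular lattice.

### C. Equilibrium clusters

A negative $F$ does not by itself exclude segregation in a finite cluster. We must show that the gain survives in the presence of a boundary, and that no other segregated state does as well.

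To define segregation, divide the plane into squares of side $\ell$. Let $M_\ell$ be the number of squares that contain both species. We call a sequence of clusters *segregated* if $M_\ell/N\to0$ for every fixed $\ell$. Two coaxial domains have $M_\ell=O(\sqrt N)$.

#### 1. Upper bound from a mixed cluster

Assign $\min(N_2,N_1/n)$ heavy lines, rounded down, and $n$ times as many light lines to one of the crystals in Table I. Assign the excess species to a triangular crystal. Cut $D$ along a chord into two segments whose areas equal the charges of these two parts.

We fill each segment with neutral cells without dipole moment, a standard device for jellium [12,13]. A cell is the signed measure $\nu$ formed by the lines of one period and the background on a period parallelogram centered at their center of charge. Two such cells at a large distance $d$ interact as $O(d^{-4})$.

The energy of one cell, plus half its interaction with all its translates, equals $E_{\rm cell}$. To see this, split $-\ln r=v+w$. The $v$ part gives the first two terms of Eq. (6). For the $w$ part use Poisson summation. The term ${\bf g}=0$ vanishes because $\hat\nu=O(k^2)$, and the parallelogram contributes nothing at ${\bf g}\ne0$. This gives the remaining two terms.

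Keep the cells that lie inside their segment at a distance of at least 1 from its boundary. For a cell at depth $d$, the missing neighbors and the cells of the other segment change the energy by $O(d^{-2})$. These corrections sum to $O(\sqrt N)$.

There remain $O(\sqrt N)$ lines. Their total charge equals the area of the uncovered region $W\subset D$. Place them independently and uniformly in $W$. On average they cancel the background in $W$, so their mean interaction with the cells is zero. Their own mean energy is
$$
\tfrac12\sum q_i^2\,\big\langle\ln|{\bf r}-{\bf r}'|\big\rangle_{W\times W}\le\tfrac12\ln(2R_v)\sum q_i^2 ,
$$
where the sums run over these remaining lines. Some placement does at least as well as the mean. All lines lie in $D$, where $\zeta=0$, and therefore
$$
E_{\min}\le E_{\rm seg}+F\min(N_2,N_1/n)+O(\sqrt N\ln N). \tag{17}
$$
The same construction with two triangular crystals gives segregated clusters with $E\le E_{\rm seg}+O(\sqrt N\ln N)$, for any $Z$.

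#### 2. Lower bound for segregated clusters

We now show that for any $Z$ and any $\epsilon>0$ there are constants $\ell$ and $B$ such that *every* configuration satisfies
$$
E\ge E_{\rm seg}-\epsilon N-B\,(M_\ell+\sqrt N). \tag{18}
$$

The input is Theorem 1.1 of Ref. [5], which we need only for periodic arrays. It states that among planar configurations of given density, the triangular lattice minimizes the energy per particle for every nonnegative pair potential that is a completely monotone function of $r^2$. The potential $v$ is a positive mixture of Gaussians and belongs to this class. The passage from Gaussians to Coulomb energies for one species is due to Ref. [14], and a finite-volume version appears in Ref. [13]. Here it must be made local, so that it applies to each domain whatever its shape and density.

Insert $-\ln r=v+w$ in $J$. The total charge is neutral and $\hat w\ge0$, so the $w$ part is at least $-\frac12w(0)\sum q_i^2$. In the $v$ part, the attraction of a line to the background is at most $q_iV$. The background self-energy is $\frac12VQ-O(\sqrt N)$. Hence
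$$
E-E_{\rm seg}\ge\sum_{i<j}q_iq_jv(r_{ij})-\sum_i\big[\mu(q_i)-q_i\zeta({\bf r}_i)\big]+\tfrac12VQ-O(\sqrt N), \tag{19}
$$
where
$$
\mu(q)=qV+q^2\big[\tfrac12w(0)+e(q)\big].
$$

A line farther than a certain fixed distance from $D$ has $q\zeta\ge\mu$. Since $v\ge0$, deleting it can only lower the right-hand side. The other lines lie in a set of grid squares with total area $Q+O(\sqrt N)$. We discard $\zeta$ and all interactions between different squares, which are nonnegative. This leaves
$$
E-E_{\rm seg}\ge\sum_S\Phi_S-O(\sqrt N),\qquad
\Phi_S=\sum_{i<j\in S}q_iq_jv(r_{ij})-\sum_{i\in S}\mu(q_i)+\tfrac12V\ell^2 . \tag{20}
$$

Inside any square, $v\ge v(\sqrt2\,\ell)>0$. The repulsion thus grows quadratically with the number of lines, and $\Phi_S$ is bounded below by a constant that depends only on $T$, $\ell$ and $Z$. We use this bound for the $M_\ell$ mixed squares. An empty square has $\Phi_S>0$.

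Consider next a square with $N_S$ lines, all of charge $q$. Repeat it periodically with the period $L=\ell+\sqrt\ell$, so that the copies are separated by empty corridors. The interaction with the copies is at most $q^2N_S^2\gamma$, where $\gamma$ decays faster than any power of $\ell$ at fixed $T$. With $\rho=N_S/L^2$, the theorem of Ref. [5] gives
$$
\sum_{i<j\in S}v(r_{ij})\ge N_S\,u(\rho)-N_S^2\gamma .
$$
Here $u(\rho)$ is the $v$ energy per site of the triangular lattice with density $\rho$. From Eq. (6),
$$
u(\rho)=e(1/\rho)+\tfrac12\rho V+\tfrac12w(0)-\eta(T\rho),\qquad
\eta(x)=\pi\sum_{{\bf g}\ne0}\frac{e^{-xg^2/4}}{g^2},
$$
where ${\bf g}$ runs over the reciprocal lattice at unit density. The function $\eta$ grows logarithmically as $x\to0$ and decays exponentially as $x\to\infty$. Therefore $\eta_0=\sup_x x\eta(x)$ is finite.

In terms of the charge density $y=q\rho$, we obtain
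$$
\frac{\Phi_S}{L^2}\ge\frac V2(y-1)^2-\frac q4\,y\ln y-\frac{\eta_0}T-\gamma L^2y^2-\frac V2\Big(1-\frac{\ell^2}{L^2}\Big). \tag{21}
$$
We have $qy\ln y\le(y-1)^2+|y-1|$ and $y^2\le2(y-1)^2+2$. When $V>1$ and $\gamma L^2\le1/8$, minimization over $y$ gives
$$
\frac{\Phi_S}{L^2}\ge-\frac1{32(V-1)}-\frac{\eta_0}T-2\gamma L^2-\frac V2\Big(1-\frac{\ell^2}{L^2}\Big).
$$
The first two terms become small for large $T$. With $T$ then fixed, the last two become small for large $\ell$. We can thus arrange that $\Phi_S\ge-\epsilon\ell^2$ in every unmixed square. Summing in Eq. (20) and using $Q\le N$ proves Eq. (18).

#### 3. Structure of the ground state

Since $\epsilon$ is arbitrary, Eq. (18) shows that every segregated sequence has $E\ge E_{\rm seg}-o(N)$. Two triangular crystals are therefore the best segregated state to order $N$, at any $Z$.

Now let $Z$ lie in the range (1), and let each species contain at least $\beta N$ lines, with $\beta>0$ fixed. By Eq. (17), every segregated sequence lies above the ground state by at least
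$$
|F|\min(N_2,N_1/n)-o(N)\ \ge\ \tfrac12\beta|F|N-o(N). \tag{22}
$$

Put $\Delta=\beta|F|/4$. For large $N$, every ground state has $E\le E_{\rm seg}-\Delta N$. Taking $\epsilon=\Delta/2$ in Eq. (18), we find that any configuration with such an energy obeys
$$
M_\ell\ge\frac{\Delta}{4B}\,N \tag{23}
$$
for large $N$, with $\ell$ and $B$ independent of $N$. Each of these squares contains two unlike lines at most $\sqrt2\,\ell$ apart. This proves result (3).

## IV. Conclusion

The segregation of singly and doubly quantized lines depends on the particular value of their circulation ratio. At $Z=2$, no periodic mixture on a triangular or square lattice can compete with two separate crystals. At $Z=2.11$ a crystal with five- and sevenfold coordination is already lower in energy. For every integer $Z\ge3$, the ground state of a large two-species cluster is mixed. Its energy gain is proportional to $N$, so a surface energy of order $\sqrt N$ cannot restore coaxial domains.

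Some questions remain open. For $Z=2$ we have not proved segregation against arbitrary positions of the lines. For those we have only Eq. (7), which limits the gain from mixing to $0.000624\sum q_i^2$. We have also not addressed which species covers the outer boundary, or the ratios $2<Z<2.11$ and $2.6<Z<3$. The crystals in Table I are trial states, and the actual mixed ground states may have other structures.
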